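\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rk}{\mathcal{R}_k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newtheorem{EX}[THM]{Example}
\newtheorem{DEF}[THM]{Definition}

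\title{The NIM-reps of WZW Fusion Rings at Large Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-negative integer matrix representations (NIM-reps) of the level $k$ fusion ring of a simple Lie algebra, without assuming that they come from a module category or match a modular invariant. For $\fsl_2$ these are the A-D-E diagrams and the tadpoles. We prove that, for every simple Lie algebra and all sufficiently large $k$, every indecomposable NIM-rep is the quotient of the weight lattice by a crystallographic group, apart from the vertices lying over fixed points. Its matrices obey a Kac--Walton formula and its Perron--Frobenius vector is a Weyl denominator. It follows that Cardy's solution is the only NIM-rep matching the diagonal modular invariant. For simply laced algebras and large prime $k+h^\vee$ we obtain a complete classification, governed by Dynkin's list of subalgebras containing a principal $\fsl_2$. Finally, we classify the NIM-reps of $\fsl_3$ at all large levels. Those matching a modular invariant are exactly the four known series of Di Francesco--Zuber graphs, and the others form explicit families of M\"obius bands, cylinders and paths.
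\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to describe the representations of a Wess--Zumino--Witten (WZW) fusion ring by non-negative integer matrices, when the Lie algebra is fixed and the level is large. For $\fsl_2$ this is the problem whose answer is the list of A-D-E diagrams. We first recall where the problem comes from and then go through the results section by section.

Consider a rational conformal field theory on an annulus, with boundary conditions $v$ and $v'$. Its partition function is a sum of chiral characters with multiplicities $N_{\lambda v}^{v'}$. Cardy's consistency condition implies that, for a complete set of boundary conditions, the matrices $N_\lambda$ represent the fusion ring \cite{Cardy,BPPZ}. For the WZW model of a simple Lie algebra $\g$ at level $k$, this ring $\Rk$ has a basis indexed by the set $P_k$ of dominant weights of level at most $k$.

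\begin{DEF}
A \emph{NIM-rep} is an $\Rk$-module $L$ with a finite $\Z$-basis, whose elements are called \emph{vertices}, such that each $\lambda\in P_k$ acts by a non-negative matrix $N_\lambda$ and $N_{\lambda^*}$ is the transpose of $N_\lambda$. It is \emph{indecomposable} if it is non-zero and no proper non-empty set of vertices spans a submodule.
\end{DEF}

The characters of $\Rk$ are also indexed by $P_k$. Those occurring in $L$ are its \emph{exponents}. We say that $L$ \emph{matches} a modular invariant $Z$ if each $\mu$ is an exponent of multiplicity $Z_{\mu\mu}$. A module category over the modular category of $(\g,k)$ produces a NIM-rep and a modular invariant which match \cite{BEK,FRS1}. Hardiman \cite{Har} obtains both from a single representation of the tube category, and so explains the A-D-E pattern in the Cappelli--Itzykson--Zuber classification \cite{CIZ}; see also \cite{KH}.

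That explanation rests on knowing the graphs. For $\fsl_2$ a NIM-rep is a graph of norm less than $2$, and the indecomposable ones are the A-D-E diagrams and the tadpoles \cite{DZ,EK}. Di Francesco and Zuber \cite{DZ} asked for the analogous graphs in higher rank, and found a list for $\fsl_3$. To our knowledge there has been no Lie algebra of rank at least two whose NIM-reps are classified at infinitely many levels, even under the assumption that they match a modular invariant.

Sections~\ref{sec:prelim} to~\ref{sec:roots} prove our main result, Theorem~\ref{thm:main}, which holds for every $\g$ and all large $k$. To each indecomposable NIM-rep it attaches a group $\Gamma$ of affine transformations of the weight lattice and a character $\e\colon\Gamma\to\{\pm1\}$. The free orbits of $\Gamma$ account for all but a fraction $O(1/k)$ of the vertices, and between these vertices
\begin{equation}\label{eq:KW}
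N_{\lambda a}^{\,b}=\sum_{\gamma\in\Gamma}\e(\gamma)\,m_\lambda(\gamma b-a),
\end{equation}
where $m_\lambda$ is the weight multiplicity function. For the regular NIM-rep this is the Kac--Walton formula \cite{Wal}. The theorem also shows that the linear parts of $\Gamma$ form the Weyl group of a root system with the same Weyl vector as $\g$, and that the Perron--Frobenius vector is the Weyl denominator of this root system.

Section~\ref{sec:cardy} deduces that, at large level, the regular NIM-rep is the only indecomposable one having every weight as an exponent. So Cardy's solution is the only NIM-rep matching the diagonal invariant.

Section~\ref{sec:odd} treats simply laced $\g$ when $n=k+h^\vee$ is odd and coprime to the order of the centre. Theorem~\ref{thm:odd} shows that an indecomposable NIM-rep is then determined by a group of simple currents and a subalgebra of $\g$ containing a principal $\fsl_2$. When $n$ is prime every such pair occurs, so the classification is complete.

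Section~\ref{sec:su3} classifies the NIM-reps of $\fsl_3$ at all large levels. For even $k$ there are only the four known graphs $\A,\D,\A^*,\D^*$. For odd $k$ there is a further graph for each divisor of $3n/2$, and there are two more if $4$ divides $n$. We have not found these families in the literature. None of them matches a modular invariant, so the list of Di Francesco and Zuber, in the form given in \cite{BPPZ}, is complete at large level.

These results have two limitations. The proof uses a compactness argument and gives no explicit bound on $k$. Also, outside Sections~\ref{sec:cardy} to~\ref{sec:su3} we do not determine which pairs $(\Gamma,\e)$ occur, or how their fixed points split into vertices.

There is a substantial literature on neighbouring problems. Gannon \cite{Gan02} developed the general theory of NIM-reps and settled several cases of small level. The NIM-reps attached to diagram automorphisms are described in \cite{GG}, and a problem close to ours for $\fsl_3$ is posed in \cite{MMMT}. Module categories are much better understood than NIM-reps: see \cite{Ocn,EP} for $\fsl_3$, \cite{Gan23} for \'etale algebras at large level, and \cite{EG} for $\fsl_N$. Those arguments use the categorical structure, which a NIM-rep lacks. The lattice on which our proof is based is Ocneanu's lattice of higher roots \cite{Ocn,Coq}. Taking weak limits of integer-valued data is an idea from the idempotent theorems of Helson and Host \cite{Hel,Host}, and it resembles Hoffman's treatment of graphs with bounded least eigenvalue \cite{Hof}.

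\vspace{0.8em}
\noindent\textbf{Conventions.} The Lie algebra $\g$ is fixed. The words ``large'' and ``bounded'', and the constants $C$, depend only on $\g$. Every NIM-rep carries the inner product for which the vertices are orthonormal.

\section{Preliminaries on NIM-reps}\label{sec:prelim}

Let $\Phi$ be the root system of $\g$, in a Euclidean space $V$ in which long roots have square length $2$. Write $P,Q,Q^\vee$ for the weight, root and coroot lattices, $W$ for the Weyl group, $w_0$ for its longest element and $\rho$ for the Weyl vector. The number $n=k+h^\vee$ is the \emph{height}.

A weight $a$ gives the character $e^a(x)=\exp 2\pi\ii(a,x)$ of the torus $T=V/Q^\vee$. The subgroup $T_n=\frac1nP/Q^\vee$ is the character group of $P/nQ^\vee$. A point $x\in T$ is \emph{regular} if $e^\alpha(x)\ne1$ for all $\alpha\in\Phi$, or equivalently if its stabiliser in $W$ is trivial. Otherwise it is \emph{singular}. The points $x_\mu=(\mu+\rho)/n$, for $\mu\in P_k$, represent the regular orbits in $T_n$.

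Let $R=\Z[P]^W$ be the character ring, with the involution $\overline{e^a}=e^{-a}$. The fusion ring $\Rk$ is the image of $R$ in the ring of functions on the regular points of $T_n$. Its basis consists of the characters $\chi_\lambda=\sum_\xi m_\lambda(\xi)e^\xi$ with $\lambda\in P_k$.

The matrices of a NIM-rep $L$ are normal and commute. Hence $L\otimes\mathbb C$ is an orthogonal sum of spaces $L_\mu$ on which $r\in R$ acts by $r(x_\mu)$, and $\mu$ is an exponent of multiplicity $\dim L_\mu$. If $L$ is indecomposable then $\sum_\lambda N_\lambda$ has positive entries. By the Perron--Frobenius theorem, $L_0$ is then a line spanned by a vector $d$ with positive coordinates. In general $\dim L_0$ is the number of indecomposable summands.

We shall also need infinite modules.

\begin{DEF}
A \emph{based module} is an $R$-module $L$ with an orthonormal $\Z$-basis, possibly infinite, such that $\bar r$ is adjoint to $r$ for all $r\in R$. We put $E=\Z[P]\otimes_RL$ and $\hat l=1\otimes l$, and define
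\[
\tr(s\otimes l)=\Big(\sum_{w\in W}ws\Big)l,\qquad
\ip{s\otimes l}{s'\otimes l'}=\ip{\tr(s\bar s'\otimes l)}{l'}.
\]
We call $L$ \emph{tempered} if this symmetric integer-valued form on $E$ is positive semidefinite.
\end{DEF}

Let $\widetilde W=P\rtimes W$ be the group of transformations $a\mapsto wa+b$ of $P$. It acts isometrically on $E$, with $W$ acting on $\Z[P]$ and the translation by $b$ acting as $e^{-b}$. The map $\tr\colon E\to L$ is $R$-linear and $\sum_wwu=1\otimes\tr u$. Therefore
\begin{equation}\label{eq:trace}
\ip{u}{\hat l}=\ip{\tr u}{l},\qquad \ip{\tr u}{\tr u'}=\sum_{w\in W}\ip{wu}{u'}.
\end{equation}
In particular $\|\hat v\|^2=|W|$ for a vertex $v$, and in the tempered case $\|\tr u\|^2\le|W|\,\|u\|^2$.

Every NIM-rep is tempered. Indeed, if $l_\mu$ denotes the component of $l$ in $L_\mu$, then
\begin{equation}\label{eq:spectral}
\ip{s\otimes l}{s'\otimes l'}=\sum_{\mu\in P_k}\ \sum_{x\in Wx_\mu}s(x)\overline{s'(x)}\,\ip{l_\mu}{l'_\mu}.
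\end{equation}

\section{The Developing Map}\label{sec:develop}

The goal of this section is to unroll a NIM-rep onto the weight lattice. Given $\Gamma\le\widetilde W$, we call a point of $P$ \emph{free} if its stabiliser in $\Gamma$ is trivial.

\begin{DEF}
A \emph{developing map} for a NIM-rep $L$ consists of a subgroup $\Gamma\le\widetilde W$ having a free point, a character $\e\colon\Gamma\to\{\pm1\}$ whose kernel contains the translations $nQ^\vee$, and a map $F\colon P\to L$ such that
\begin{align}
\chi_\lambda F(a)&=\sum_\xi m_\lambda(\xi)F(a+\xi)\quad\text{for all dominant }\lambda,\label{eq:linear}\\
\ip{F(a)}{F(b)}&=\sum_{\gamma\in\Gamma,\ \gamma a=b}\e(\gamma).\label{eq:gram}
\end{align}
\end{DEF}

Equation~\eqref{eq:gram} shows that $F(\gamma a)=\e(\gamma)F(a)$ and that distinct orbits give orthogonal vectors. It also shows that $\|F(a)\|^2$ is either $0$ or the order of the stabiliser of $a$. So $\pm F(a)$ is a vertex when $a$ is free. If $L$ is indecomposable, \eqref{eq:linear} then implies that every vertex occurs in some $F(a)$. We may replace $F$ by $\pm F\circ g$ for any $g\in\widetilde W$, conjugating $\Gamma$ accordingly.

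Put $\kappa=4^{|W|}|W|$. A \emph{sunflower} is a family of elements $u_i\in E$ such that
\[
\|u_i\|^2\le\kappa,\qquad \ip{wu_i}{u_j}=\delta_{w,1}\quad\text{for all }w\in W\text{ and }i\ne j.
\]
For an integer $D\ge1$ put $s_D=\prod_{w\ne1}(1-e^{D(\rho-w\rho)})$.

\begin{PROP}\label{prop:dichotomy}
Let $v$ be a vertex of a tempered based module. Then either $\|s_D\otimes v\|=0$ for some $D\ge1$, or $E$ contains an infinite sunflower.
\end{PROP}

\begin{proof}
Let $H$ be the Hilbert space completion of $E$. Let $\overline E_c\subset H$ be the weak closure of the set of elements of $E$ of norm at most $c$, and put $\overline E=\bigcup_c\overline E_c$. By Lemma~\ref{lem:weak}, inner products on $\overline E$ are integers. The map $\tr$ and the identities \eqref{eq:trace} extend to $H$ by continuity.

For $w\ne1$, let $a\in P$ act on $H$ by $e^{wa-a}$, and let $p_w$ be the projection which Lemma~\ref{lem:weak} attaches to this action. The $p_w$ commute with each other and with $\Z[P]$, and $W$ permutes them by conjugation. So $q=\prod_{w\ne1}(1-p_w)$ is a projection commuting with $\widetilde W$. It maps $\overline E_c$ into $\overline E_{2^{|W|}c}$.

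Suppose that $q\hat v=0$. Expanding $1-q$ writes $\hat v$ as a sum of vectors $p_wh$ with $h\in\overline E$. Each of them has a finite orbit under the corresponding action, so it is fixed by a power of $e^{\rho-w\rho}$. Hence some $s_D$ kills $\hat v$.

Suppose now that $h=q\hat v\ne0$. Fix an ultrafilter on $P$ containing every set of density one, and say ``almost all'' with respect to it. Let $h'\in\overline E$ satisfy $qh'=h'$. Then $p_w(wh')=0$, so Lemma~\ref{lem:weak} gives, for almost all $a$,
\begin{equation}\label{eq:mixing}
\ip{we^ah'}{e^ah'}=\ip{e^{wa-a}wh'}{h'}=0\quad\text{for all }w\ne1.
\end{equation}
By \eqref{eq:trace} it follows that
\begin{equation}\label{eq:isometry}
\|\tr(e^ah')\|^2=\|h'\|^2\quad\text{for almost all }a.
\end{equation}

Taking $h'=h$, we can choose for almost all $a$ a vertex $v_a$ with $\ip{h}{e^{-a}\hat v_a}\ne0$. Let $f$ be the weak limit of the vectors $qe^{-a}\hat v_a$ along the ultrafilter. Then $f\in\overline E_{\sqrt\kappa}$ and $qf=f$. Moreover $\ip fh$ is a limit of non-zero integers, so $\sigma=\|f\|^2$ is a positive integer.

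The integers $\ip{f}{qe^{-a}\hat v_a}$ converge to $\sigma$, so almost all of them equal $\sigma$. But
\[
\ip{f}{qe^{-a}\hat v_a}=\ip{e^af}{\hat v_a}=\ip{\tr(e^af)}{v_a}
\]
is a coordinate of $\tr(e^af)$. Applying \eqref{eq:isometry} to $f$ gives $\sigma^2\le\sigma$. Thus $\sigma=1$.

By \eqref{eq:mixing} there is an $a$ such that $f'=e^af$ satisfies $\ip{wf'}{f'}=\delta_{w,1}$. Using Lemma~\ref{lem:weak}, choose $u_1,u_2,\ldots\in E$ in turn so that $\|u_i\|^2\le\kappa$, and so that $u_i$ has the same inner product as $f'$ with every $wf'$ and every $wu_j$, $j<i$. For $j<i$ we get
\[
\ip{wu_j}{u_i}=\ip{u_j}{w^{-1}f'}=\ip{f'}{w^{-1}f'}=\delta_{w,1}.\qedhere
\]
\end{proof}

\begin{LEMMA}\label{lem:transfer}
Fix an integer $M$. If $k$ is large enough in terms of $\g$ and $M$, then for every indecomposable NIM-rep the group $E$ contains a sunflower with $M$ elements.
\end{LEMMA}

\begin{proof}
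Suppose that there are counterexamples $L^{(j)}$ whose levels tend to infinity. Let $L$ be the free abelian group on an ultraproduct of their vertex sets. For $r\in R$ and a vertex $v_j$ of $L^{(j)}$ we have $\|rv_j\|\le\max_T|r|$. So $rv_j$ is a signed sum of vertices whose number is bounded independently of $j$. Hence $R$ acts on $L$ and makes it a based module.

An element of $\Z[P]\otimes_RL$ is a finite sum of terms $s\otimes v$, so it has representatives at each $j$. The inner product of two elements equals that of their representatives for almost all $j$. Thus $L$ is tempered and has no sunflower with $M$ elements. By Proposition~\ref{prop:dichotomy} there is a $D$ such that, for almost all $j$, some vertex $v_j$ has $\|s_D\otimes v_j\|=0$.

However, $0<(\rho-w\rho,\rho)\le2(\rho,\rho)$ for $w\ne1$. So $s_D(x_0)\ne0$ once $n>2D(\rho,\rho)$. Every vertex has a non-zero component along $d$, and this contradicts \eqref{eq:spectral}.
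\end{proof}

\begin{THM}\label{thm:develop}
For large $k$, every indecomposable NIM-rep has a developing map.
\end{THM}

\begin{proof}
Take a sunflower $u_1,\dots,u_M$ and put $f=\frac1M\sum u_i$. We write $o(1)$ for a quantity tending to zero as $M\to\infty$, at a rate depending only on $\g$. At the end $M$ is fixed so that all the errors below are small enough.

By Lemma~\ref{lem:sunflower}, for each $g\in\widetilde W$ we have $\ip{gf}{f}=\phi(g)+o(1)$ for an integer $\phi(g)$. The definition of a sunflower gives $\phi(w)=\delta_{w,1}$ for $w\in W$. Hence $|\phi|\le1$, and $\phi(g)=\pm1$ implies $\|gf\mp f\|=o(1)$. By the triangle inequality the support $\Gamma$ of $\phi$ is a subgroup, and $\e=\phi|_\Gamma$ is a character. The point $0$ is free, and \eqref{eq:spectral} shows that $\phi=1$ on $nQ^\vee$.

The coordinates $\ip{f}{e^{-a}\hat v}$ of $\tr(e^af)$ are also within $o(1)$ of integers. Let $F(a)\in L$ be obtained by rounding them. The vector $\tr(e^af)$ is an average of integer vectors of square length at most $|W|\kappa$, so its $\ell^1$-norm is at most $|W|\kappa$. The same bound holds for the rounding error, since the distance from a number to $\Z$ is at most its absolute value. It follows that
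\[
\|F(a)-\tr(e^af)\|=o(1).
\]

The vectors $\tr(e^af)$ satisfy \eqref{eq:linear}, and $\chi_\lambda$ has operator norm at most $\chi_\lambda(0)$. So for each fundamental weight $\lambda$ the two sides of \eqref{eq:linear} are integer vectors at distance $o(1)$, and are therefore equal. The fundamental characters generate $R$, which proves \eqref{eq:linear}. Finally, \eqref{eq:trace} gives
\[
\ip{F(a)}{F(b)}=\sum_{w\in W}\ip{e^{-b}we^af}{f}+o(1).
\]
The operators $e^{-b}we^a$ represent exactly the elements of $\widetilde W$ taking $a$ to $b$. Both sides of \eqref{eq:gram} are integers, so they are equal.
\end{proof}

\section{The Root System of a NIM-rep}\label{sec:roots}

From now on $k$ is large and $L$ is an indecomposable NIM-rep with developing map $(\Gamma,\e,F)$. Let $\Lambda=\Gamma\cap P$ be the lattice of translations, and let $W'\le W$ be the group of linear parts of $\Gamma$. Put
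\[
X=\{x\in T: e^t(x)=\e(t)\text{ for all }t\in\Lambda\}.
\]
This is a $W'$-stable subset of $T_n$. It is a coset of the annihilator $K$ of $\Lambda$, and $2X\subset K$.

Let $\F$ be the space of functions $\phi\colon P\to\mathbb C$ with $\phi(\gamma a)=\e(\gamma)\phi(a)$ for all $\gamma\in\Gamma$. Such a function is a linear combination of the functions $a\mapsto e^a(x)$ with $x\in X$. The points $x$ which occur are its \emph{frequencies}. We write $\psi(a)=\ip{F(a)}{d}$. If $a$ is free then $\psi(a)\ne0$, and its sign is the sign for which $\pm F(a)$ is a vertex.

\begin{LEMMA}\label{lem:spectrum}
Every frequency of an element of $\F$ lies in $Wx_\mu$ for an exponent $\mu$, and so is regular. Every regular point of $X$ is such a frequency. The frequencies of $\psi$ form a single $W'$-orbit in $Wx_0$. If $x\in X$ is singular then
\begin{equation}\label{eq:singular}
\sum_{\gamma}\e(\gamma)\,e^{\gamma(0)}(x)=0,
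\end{equation}
where $\gamma$ runs over the cosets in $\Gamma/\Lambda$ whose linear part fixes $x$.
\end{LEMMA}

\begin{proof}
The antilinear map $l\mapsto\ip{F(\cdot)}{l}$ from $L\otimes\mathbb C$ to $\F$ is surjective by \eqref{eq:gram}. As $R$ separates the $W$-orbits in $T$, \eqref{eq:linear} shows that it takes $L_\mu$ to functions with frequencies in $Wx_\mu$. This proves the first claim. It also shows that $\psi$ spans the functions in $\F$ with frequencies in $Wx_0$. The part of $\psi$ belonging to any one $W'$-orbit lies in $\F$, so there is only one such orbit.

For $x\in X$, the function $a\mapsto\sum_{\gamma\in\Gamma/\Lambda}\e(\gamma)e^{\gamma a}(x)$ lies in $\F$. Its coefficient at the frequency $x$ is the sum in \eqref{eq:singular}. This is $1$ if $x$ is regular, and it must vanish if $x$ is singular.
\end{proof}

In particular, a singular point of $X$ has a non-trivial stabiliser in $W'$. After composing $F$ with an element of $W$, we assume from now on that the frequencies of $\psi$ are $W'x_0$. Let $U\subset V$ be the span of $W'\rho$ and let $\pr\colon V\to U$ be the orthogonal projection. As $\rho$ is regular, $W'$ acts faithfully on $U$. The group $\Gamma$ acts on $U=V/U^\perp$ through a quotient $\overline\Gamma$.

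\begin{THM}\label{thm:main}
Let $\g$ be a simple Lie algebra and let $k$ be large. Every indecomposable NIM-rep has a developing map with the following properties.
\begin{enumerate}[\upshape(i)]
\item The group $W'$ acts on $U$ as the Weyl group of a reduced root system $\Phi'$ spanning $U$. The half-sum of the positive roots of $\Phi'$ is $\rho$.
\item The character $\e$ factors through $\overline\Gamma$. There is a $y_0\in U$ such that the reflections in $\overline\Gamma$ with $\e=-1$ are those in the hyperplanes $(\beta,y-y_0)\in n\Z$, for $\beta\in\Phi'$. Up to a non-zero factor,
\[
\ip{F(a)}{d}=\prod_{\beta\in\Phi'_+}\sin\frac{\pi(\beta,a-y_0)}{n}.
\]
\item Each free orbit contains a point $a$ such that $F(a)$ is a vertex. These vertices are distinct for distinct orbits, and the entries of $N_\lambda$ between them are given by \eqref{eq:KW}. The remaining vertices form a fraction at most $C/k$ of the total, and each of them occurs in $F(a)$ for a non-free point $a$.
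\end{enumerate}
\end{THM}

\begin{proof}
Extend $\psi$ to $V$ as a combination of the functions $\exp(2\pi\ii(w\rho,y)/n)$, $w\in W'$. The points of $W\rho/n$ give distinct characters of $P$, and $W\rho=-W\rho$. So the extension is real and satisfies $\psi(\gamma y)=\e(\gamma)\psi(y)$. It factors through $\pr$, and hence $\e$ factors through $\overline\Gamma$.

The translation lattice of $\overline\Gamma$ is $\pr\Lambda$. As $W'x_0\subset X$, we have
\[
\pr Q^\vee\subset\tfrac1n\pr\Lambda\subset\{y\in U:(y,W'\rho)\subset\tfrac12\Z\}.
\]
Both outer terms are lattices depending only on $W'$. After a change of origin, the translation parts of all elements of $\overline\Gamma$ lie in $|W'|^{-1}\pr\Lambda$. So, up to translation and scaling by $n$, there are finitely many possibilities for $(\overline\Gamma,\e)$, independently of $k$. Each of them determines $\psi$ up to a scalar.

Let $U^\circ$ be the set of points of $U$ with trivial stabiliser in $\overline\Gamma$. We claim that $\psi$ does not take both signs on a component of $U^\circ$. Suppose that it does. By the finiteness just proved, there is then a path in $U^\circ$ with two properties. Every non-trivial element of $\overline\Gamma$ moves each of its points by at least $n/C$. The function $\psi$ is positive within distance $n/C$ of one end and negative within distance $n/C$ of the other.

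Follow this path at bounded distance by points of $P$ whose successive differences are plus or minus fundamental weights. All of these points are free. Let $a,b$ be successive points, and let $\lambda$ be a fundamental weight with $m_\lambda(b-a)>0$. By \eqref{eq:linear} and \eqref{eq:gram},
\begin{equation}\label{eq:entry}
\ip{N_\lambda F(a)}{F(b)}=\sum_{\gamma\in\Gamma}\e(\gamma)m_\lambda(\gamma b-a).
\end{equation}
Any $\gamma$ contributing to the sum moves $b$ by a bounded amount. It is therefore trivial in $\overline\Gamma$, and $\e(\gamma)=1$. So \eqref{eq:entry} is positive. As $N_\lambda$ is non-negative, $\psi(a)$ and $\psi(b)$ have the same sign. This contradiction proves the claim.

Let $\mathcal H$ be the set of mirrors of the reflections in $\overline\Gamma$ with $\e=-1$. It is locally finite and $\overline\Gamma$-stable, and each member has infinitely many parallels in $\mathcal H$. So these reflections generate an affine Weyl group, and $\mathcal H$ consists of the hyperplanes $(\beta,y-y_0)\in n\Z$ for a reduced root system $\Phi'$ in a subspace of $U$ \cite[V.3, VI.2.5]{Bou}. For the moment $\Phi'$ may be empty. Let $\delta$ be the product of sines in (ii).

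The function $\psi$ is symmetric about any mirror with $\e=1$, and fixed sets of codimension at least two do not disconnect an open set. So the claim shows that $\psi$ does not change sign on a component of the complement of $\mathcal H$. Both $\psi$ and $\delta$ are odd under the reflections in $\mathcal H$. Hence the trigonometric polynomial $\psi\delta$ does not change sign on $U$, and its mean is non-zero. Thus $\psi$ and $\delta$ have a common frequency.

By Weyl's denominator formula, the frequencies of $\delta$ are the vectors $\rho'/n$, where $\rho'$ runs over the Weyl vectors of the positive systems of $\Phi'$. The group $W'$ preserves $\Phi'$ and contains its Weyl group. So this set of Weyl vectors is exactly $W'\rho$. As $W'$ acts freely on $W'\rho$, it is the Weyl group of $\Phi'$, and $\Phi'$ spans $U$. Now $\psi$ and $\delta$ have the same frequencies and the same symmetry, so they are proportional. This proves (i) and (ii).

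Since $\e$ is non-trivial, each free orbit contains a point at which $\psi>0$, and \eqref{eq:KW} is \eqref{eq:entry}. It remains to count vertices. For $1\ne w\in W'$, the points fixed by an element of $\Gamma$ with linear part $w$ form at most one coset of $\{a:a-wa\in\Lambda\}$. The character $a\mapsto e^{a-wa}(2x_0)$ vanishes on this subgroup and has order at least $n/C$. So the non-free points form a fraction at most $C/n$ of $P/\Lambda$. Each $F(a)$ involves at most $|W|$ vertices, and each $\Gamma$-orbit in $P/\Lambda$ has at most $|W|$ points. This gives (iii).
\end{proof}

Note that $\Phi'$ is determined by $W'$, since its simple roots are the vectors $\rho-s\rho$ for the simple reflections $s$. Let $Q'$ be its root lattice. Then
\begin{equation}\label{eq:contains}
w_0\in W',\qquad 2\rho\in Q'\subset Q,\qquad \tfrac1nQ'\subset K.
\end{equation}

\begin{LEMMA}\label{lem:walls}
Suppose that $x\in X$ and $e^\alpha(x)=1$ for some $\alpha\in\Phi$. Then $U\cap\alpha^\perp$ is the mirror of a reflection $s\in W'$ of $U$, and $sx=x$. Moreover $\e(\gamma)e^{\gamma(0)}(x)=-1$ for every $\gamma\in\Gamma$ with linear part $s$.
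\end{LEMMA}

\begin{proof}
The lattice $Y=Q'\cap\alpha^\perp$ spans the hyperplane $U\cap\alpha^\perp$ of $U$. For $y\in Y$, the point $x+y/n$ is a singular point of $X$. Suppose that $w\in W'$ does not fix $Y$ pointwise. Then the $y$ for which $w$ fixes $x+y/n$ form at most one coset of a subgroup of index at least $n/C$.

So for a set of $y$ of density greater than $\frac12$, the stabiliser of $x+y/n$ in $W'$ fixes $Y$ pointwise. Being non-trivial, it must be $\{1,s\}$ with $s$ as stated. Hence $sx=x$. For these $y$, equation \eqref{eq:singular} gives $\e(\gamma)e^{\gamma(0)}(x)e^{\gamma(0)}(y/n)=-1$. A character of $Y$ which is constant on such a set is trivial, and the last claim follows.
\end{proof}

\section{Simple Currents and Cardy's Solution}\label{sec:cardy}

Let $P^\vee$ be the coweight lattice. Recall that $P^\vee/Q^\vee$ acts on $P_k$ as the group of simple currents.

\begin{PROP}\label{prop:full}
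Suppose that $W'=W$. After a translation of $F$ we have $\Gamma=\Lambda\rtimes W$, where $nQ^\vee\subset\Lambda\subset nP^\vee$ and $\e|_W=\det$. If $\Lambda=nQ^\vee$, then $L$ is the regular NIM-rep.
\end{PROP}

\begin{proof}
Here $U=V$ and $\Phi'=\Phi$. As $\Gamma$ permutes the hyperplanes of Theorem~\ref{thm:main}(ii), we have $\Lambda\subset nP^\vee$. The reflection in $(\alpha,y-y_0)=0$ takes $0$ to $(y_0,\alpha^\vee)\alpha$, which therefore lies in $P$. Every root is primitive in $P$ except the long roots of $C_r$, $r\ge1$, for which $\alpha/2$ is primitive. So if $y_0\notin P$, then $\g=C_r$ and $(y_0,\alpha^\vee)\in\frac12+\Z$ for a long root $\alpha$.

In that case choose $a\in P$ with $(a-y_0,\alpha^\vee)=\frac12$, at bounded distance from $y_0+ny$. Here $y$ is a fixed point of $\alpha^\perp$ whose stabiliser in $P^\vee\rtimes W$ has order two. The only non-trivial element of $\Gamma$ moving $a$ by a bounded amount is the reflection taking it to $a-\alpha/2$. The standard representation has $-\alpha/2$ as a weight, and $0$ is not a weight. So \eqref{eq:entry} gives a diagonal entry $-1$, which is impossible.

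Thus $y_0\in P$ and we may translate it to $0$. If $\Lambda=nQ^\vee$, then $\Gamma$ is the affine Weyl group, $F$ vanishes at all non-free points, and \eqref{eq:KW} is the Kac--Walton formula.
\end{proof}

\begin{THM}\label{thm:cardy}
For every $\g$ and all large $k$, the regular NIM-rep is the only indecomposable NIM-rep having every $\mu\in P_k$ as an exponent. In particular it is the only NIM-rep matching the diagonal modular invariant.
\end{THM}

\begin{proof}
By Theorem~\ref{thm:main}(iii), the span of $F(P)$ has codimension at most $C|T_n|/n$ in $L$. The singular points of $T_n$ also number at most $C|T_n|/n$. So, by the proof of Lemma~\ref{lem:spectrum}, $WX$ contains all but a fraction $C/n$ of $T_n$. Hence $K$ has bounded index in $T_n$. As $WX$ is a union of cosets of $\bigcap_wwK$, it is all of $T_n$. In particular $0\in X$, so $X=K$.

Let $D$ be the index of $K$. For each root $\alpha$ fix $a\in P$ with stabiliser $\{1,s_\alpha\}$ in $W$. The point $Da/n$ lies in $X$ and has the same stabiliser, so $s_\alpha\in W'$. Thus $W'=W$ and $X=T_n$. This means that $\Lambda=nQ^\vee$, and Proposition~\ref{prop:full} applies.
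\end{proof}

\begin{REM}
The pair $(\Gamma,\e)$ need not determine the vertices over non-free points. Take $\g=\fsl_5$ with $5\mid k$. In the simple current orbifold of the regular NIM-rep \cite{FRS3}, the fixed weight splits into five vertices, whose differences are killed by the fundamental characters. So $N_\lambda$ acts on these differences by an integer $c_\lambda$, and has entries $b_\lambda+\delta_{ij}c_\lambda$ between the five vertices. Replace their sum by $v_1+2v_2$ for two new vertices, and let $N_\lambda$ act by $c_\lambda$ on $2v_1-v_2$. The new entries are $ij\,b_\lambda+\delta_{ij}c_\lambda\ge0$, so we obtain a second NIM-rep with the same $(\Gamma,\e)$.
\end{REM}

\section{Odd Heights and Principal Subalgebras}\label{sec:odd}

In this section $\g$ is simply laced and $n$ is coprime to $2|P/Q|$. We use Dynkin's classification \cite{Dyn} of the semisimple subalgebras $\h\subset\g$ containing a principal $\fsl_2$. Up to conjugacy they are:
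\begin{itemize}
\item the fixed algebras of diagram automorphisms, namely $\g$ itself, $\mathfrak{sp}_{2r}\subset\fsl_{2r}$, $\fso_{2r+1}\subset\fsl_{2r+1}$, $\fso_{2r-1}\subset\fso_{2r}$ (three classes if $r=4$), $F_4\subset E_6$ and $G_2\subset\fso_8$;
\item the principal $\fsl_2$, and $G_2\subset\fsl_7$.
\end{itemize}
In each case every root of $\g$ restricts to $c$ times a root of $\h$, for an integer $0<c<h^\vee$. If $\h\neq\g$, the Cartan matrix of $\h$ has determinant $1$ or $2$.

The simple currents form a group $\J=\{k\omega\}$, where $\omega$ is zero or minuscule. Every prime factor of $|P/Q|$ divides $h^\vee$, so $k$ is coprime to $|P/Q|$. Hence $\Rk=\Rk^+\otimes\Z[\J]$ as based rings, where $\Rk^+$ is spanned by the weights in $Q$.

\begin{DEF}
Let $\h$ have root lattice $Q_\h$, Weyl group $W_\h$ and Weyl vector $\rho_\h$. The group $nQ_\h\rtimes W_\h$ acts on $Q_\h$ by $w\cdot\mu=w(\mu+\rho_\h)-\rho_\h$. Let $\K_n(\h)$ be generated by symbols $[\mu]$, $\mu\in Q_\h$, subject to $[w\cdot\mu]=\det(w)[\mu]$, and to $[\mu]=0$ if $\mu$ has non-trivial stabiliser. The weights in the fundamental alcove give a basis. A character $\chi_\lambda$ with $\lambda\in Q$ acts by
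\[
[\mu]\mapsto\sum_\xi m_\lambda(\xi)\,[\mu+\xi|_\h].
\]
\end{DEF}

\begin{LEMMA}\label{lem:dynkin}
The simple roots of $\g$ can be partitioned into classes $I$, indexed by the simple roots $\beta_I$ of $\Phi'$, so that $\pr\alpha_i=\beta_I^\vee$ for $i\in I$. The space $U$ spans a Cartan subalgebra of one of the subalgebras $\h$ above, and $\Phi'$ is its set of coroots. If $i$ and $j$ lie in the same class then $e^{\alpha_i}=e^{\alpha_j}$ on $X$.
\end{LEMMA}

\begin{proof}
As $n$ is odd, $X$ contains the central point $x_0+(n-1)x_0=\rho$. By Lemma~\ref{lem:walls}, every root hyperplane of $\g$ meets $U$ in a mirror of $\Phi'$. So the chamber of $\Phi'$ containing $\rho$ lies in the dominant chamber of $\g$.

Let $\beta$ be a simple root of $\Phi'$ and let $y$ be a generic point of the corresponding face. Put $I=\{i:(\alpha_i,y)=0\}$. For $i\in I$ the vector $\pr\alpha_i$ is proportional to $\beta$. It equals $\beta^\vee$, because both have inner product $1$ with $\rho$. The reflection $s_\beta$ fixes $y$, so it lies in the parabolic subgroup $W_I$. As $(\alpha_i,s_\beta\rho)=-1$ for $i\in I$, it is the longest element of $W_I$. So $\beta=\rho-s_\beta\rho$ is the sum of the positive roots of the Levi subalgebra of type $I$. The sets $I$ are disjoint, and they cover the simple roots because $w_0\in W'$.

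Let $(e_I,\beta_I,f_I)$ be the principal triple of this Levi subalgebra, with $e_I=\sum_{i\in I}e_i$. Then $[e_I,f_{I'}]=0$ for $I\ne I'$, and $y\in U$ acts on $e_I$ and $f_I$ by $\pm(\beta_I^\vee,y)$. The Serre relations follow since $\g$ is finite-dimensional. So these triples generate a semisimple subalgebra $\h$ with coroots $\Phi'$. Its principal $\fsl_2$ contains $\sum_ie_i$, and is therefore principal in $\g$.

Let $x\in X$ and $i,j\in I$. As $e^{\alpha_i}(x)$ is an $n$th root of unity and $n$ is odd, there is an integer $r_i$ with $e^{\alpha_i}(x+2r_ix_0)=1$. Choose $r_j$ in the same way. By Lemma~\ref{lem:walls}, $s_\beta$ fixes both $x+2r_ix_0$ and $x+2r_jx_0$. Thus $2(r_i-r_j)\beta/n\in Q$. Pairing with $\alpha_i$ shows that $n$ divides $r_i-r_j$, so $e^{\alpha_i}(x)=e^{\alpha_j}(x)$.
\end{proof}

\begin{THM}\label{thm:odd}
Let $\g$ be simply laced, let $k$ be large, and suppose that $n$ is coprime to $2|P/Q|$. Every indecomposable NIM-rep is isomorphic to
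\[
\K_n(\h)\otimes\Z[\J/\J']
\]
for a unique subalgebra $\h$ in Dynkin's list and a unique subgroup $\J'\le\J$. Conversely:
\begin{enumerate}[\upshape(i)]
\item if $n$ is prime, every pair $(\h,\J')$ occurs;
\item if $\h$ is the fixed algebra of a diagram automorphism, every pair $(\h,\J')$ occurs;
\item if $n$ has a prime factor less than $h^\vee$, the principal $\fsl_2$ does not occur.
\end{enumerate}
\end{THM}

\begin{proof}
Take $\h$ from Lemma~\ref{lem:dynkin}, so that $Q_\h=\pr Q$. The group $T_n$ is the product of the $n$-torsion subgroup of $T$ and the centre $P/Q$. These have coprime orders, so $K=K_1\times K_2$ accordingly. By Lemma~\ref{lem:dynkin}, $K_1$ is contained in the character group of $Q_\h/nQ_\h$. The points $\beta_I/n$ generate this character group, because the Cartan matrix of $\h$ is invertible modulo $n$. By \eqref{eq:contains} we conclude that
\[
P/\Lambda=Q_\h/nQ_\h\times\widehat{K_2}.
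\]

Apply Lemma~\ref{lem:walls} to a central point $z\in\rho+K_2$. The character $\gamma\mapsto\e(\gamma)e^{\gamma(0)}(z)$ of $\Gamma/\Lambda=W'$ is $-1$ on the simple reflections, so it is the sign character of $W'$. It is independent of $z$. Hence $\Gamma$ acts trivially on $\widehat{K_2}$.

On $Q_\h/nQ_\h$, a lift of the simple reflection $s_\beta$ acts as an involution $\mu\mapsto s_\beta\mu+t$. Then $s_\beta t=-t$. As $n$ is odd, $t=c\beta^\vee$ for some $c$, and the fixed set is given by $(\beta,\mu)=c$. The functions $(\beta_I,\cdot)$ are coordinates on $Q_\h/nQ_\h$, so these involutions have a common fixed point. After translating $F$, we therefore have $\Gamma=\Lambda\rtimes W'$ with $\e|_{W'}$ the sign character. We may then take $y_0=0$.

The lattice $\Lambda\cap Q$ consists of those $a\in Q$ with $\pr a\in nQ_\h$. The character $\e$ is trivial on it, since $\rho\in X$. For $\mu\in Q_\h$ put
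\[
[\mu]=F(a),\qquad\text{where }a\in Q\text{ and }\pr a=\mu+(1-n)\rho_\h.
\]
These vectors satisfy the relations of $\K_n(\h)$. By \eqref{eq:gram}, those with $\mu$ in the fundamental alcove are orthonormal. By Theorem~\ref{thm:main}(ii), $\psi$ has the same sign at all of them. So, after changing the sign of $F$ if necessary, the span $L^+$ of $F(Q)$ is spanned by vertices and is isomorphic to $\K_n(\h)$.

Let $J=k\omega$ be a simple current. We have $k\omega+\rho=n\omega+w\rho$ for some $w\in W$, so Weyl's formula gives $\chi_J=\det(w)e^{n\omega}$ on the regular points of $T_n$. By Lemma~\ref{lem:spectrum}, the permutation matrix $N_J$ therefore satisfies $N_JF(a)=\pm F(a+n\omega)$. The weights $n\omega$ represent $P/Q$, so the modules $N_JL^+$ contain all the vertices. If $n\omega$ is trivial on $K_2$, then $n\omega\in\Lambda$ and $N_J=1$. Otherwise no element of $\Gamma$ takes $Q$ to $Q+n\omega$, and $N_JL^+$ is orthogonal to $L^+$. This gives the required isomorphism, with $\J'$ the group of currents acting trivially.

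The module $\K_n(\h)$ is dual to the space of anti-invariant functions on $Q_\h/nQ_\h$. So its eigenvalues correspond to the $W_\h$-orbits of those characters of $Q_\h/nQ_\h$ which are non-trivial on every root of $\h$. For large $n$ these determine $U$ up to the action of $W$, and so they determine $\h$. This proves uniqueness.

(i) Let $n$ be prime. The characters just described are non-trivial on every root of $\g$. Hence the action on $\K_n(\h)$ factors through $\Rk^+$. The exponent $0$ has multiplicity one, because $U\cap W\rho=W_\h\rho$ and $n$ is large. It remains to prove positivity.

For large $n$ the inclusion $\h\subset\g$ gives a homomorphism $H\to G$ of simply connected groups in characteristic $n$. The fundamental Weyl modules of $G$ restrict to sums of simple Weyl modules of $H$, which are tilting. Tensor products and summands of tilting modules are tilting. For $\lambda\in P_k$ the Weyl module of $G$ is tilting, and so is a summand of a tensor product of fundamental modules \cite[II.E]{Jan}. Its restriction to $H$ is thus tilting, and so is its product with any Weyl module of $H$ in the fundamental alcove. Finally, the class in $\K_n(\h)$ of an indecomposable tilting module is its highest weight if this lies in the fundamental alcove, and zero otherwise \cite{GM}. So $N_\lambda\ge0$.

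(ii) A diagram automorphism $\sigma$ induces a braided autoequivalence of the modular category of $(\g,k)$, and hence an invertible module category \cite{ENO}. The exponents of its NIM-rep are the $\sigma$-fixed weights, each with multiplicity one \cite{BEK,FRS1}. Apply the first part to this NIM-rep. By Lemma~\ref{lem:spectrum} and \eqref{eq:contains}, all dominant elements of $Q'$ of bounded size are exponents, so $U\subset V^\sigma$. Counting vertices gives $\dim U=\dim V^\sigma$. Therefore $\h=\g^\sigma$, and $\K_n(\g^\sigma)$ is an indecomposable NIM-rep of $\Rk^+$. We may tensor it with any $\Z[\J/\J']$.

(iii) Let $\ell<h^\vee$ be a prime factor of $n$. The point $\rho+2\rho/\ell$ lies in $X$, and it is singular because $\g$ has a root of height $\ell$. It is not fixed by $w_0$. So $W'\ne\{1,w_0\}$.
\end{proof}

\begin{EX}
Let $\g=E_8$ and let $n$ be large and odd. If $n$ has a prime factor at most $29$, the regular NIM-rep is the only indecomposable one. If $n$ is prime there is exactly one other, with $(n-1)/2$ vertices.
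\end{EX}

\begin{REM}
The NIM-reps in (i) come from restriction between Verlinde categories in positive characteristic. For the principal $\fsl_2$ this functor appears in \cite{Ost}. The only point which Theorem~\ref{thm:odd} leaves open is positivity for the principal $\fsl_2$ and for $G_2\subset\fsl_7$ when $n$ is composite.
\end{REM}

\section{A Case Study: The Graphs of \texorpdfstring{$\fsl_3$}{sl3}}\label{sec:su3}

Let $\g=\fsl_3$. A NIM-rep is determined by the directed graph with adjacency matrix $N=N_{\omega_1}$. Its \emph{unfolding} is the graph whose matrix is the tensor product of $N$ with a cyclic permutation of order three. This is again a NIM-rep, because $\Rk$ is graded by $\Z/3$. Four series are well known \cite{DZ,BPPZ,EP}.
\begin{itemize}
\item $\A$ is the regular NIM-rep.
\item $\D$ is its quotient by the simple currents, with the fixed weight split into three vertices when $3\mid n$.
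\item $\A^*$ is the path on $\lfloor(n-1)/2\rfloor$ vertices, with arrows in both directions. Every vertex has a loop, except for one end when $n$ is odd.
\item $\D^*$ is the unfolding of $\A^*$.
\end{itemize}

\begin{DEF}\label{def:new}
Let $n=2m\ge8$ and let $t$ divide $3m$. The graph $\B_t$ has as vertices the pairs $(i,j)$ with $0<i<m$ and $i\equiv j\bmod2$, modulo
\[
(i,j)\sim(i,j+2t)\sim(m-i,j+3m).
\]
There are arrows from $(i,j)$ to $(i,j-2)$ and, when these exist, to $(i\pm1,j+1)$. If $3m/t$ is odd this is a M\"obius band.

If $3m/t$ is even it is a cylinder, and we modify its boundary as follows. The $t$ vertices $(m/2,j)$ form a directed cycle. Replace this cycle by its double cover, taken to be connected if $t$ is even and trivial if $t$ is odd. Each vertex over $(m/2,j)$ receives one arrow from $(m/2-1,j-1)$ and sends one to $(m/2-1,j+1)$.

If $m$ is even, $\Tc_1$ is the path on $m/2$ vertices with arrows in both directions, whose vertices carry $0,1,\dots,1,2$ loops. Its unfolding is $\Tc_3$.
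\end{DEF}

Give $P$ coordinates in which the weights of the standard representation are
\[
\varepsilon_1=(1,1),\qquad\varepsilon_2=(0,-2),\qquad\varepsilon_3=(-1,1).
\]
Then $P=\{(i,j):i\equiv j\bmod 2\}$, the first coordinate is $(a,\rho)$, and $w_0(i,j)=(-i,j)$. The simple roots are $\alpha_1=(1,3)$ and $\alpha_2=(1,-3)$. A point of $T$ is a pair $(y,u)$, up to a common sign, at which $e^{(i,j)}=y^iu^j$. It is fixed by $w_0$ if and only if $y^2=1$. We also put $z=e^{\varepsilon_2}$, $y_1=e^{\varepsilon_1-\varepsilon_2}$ and $y_3=e^{\varepsilon_3-\varepsilon_2}$.

\begin{LEMMA}\label{lem:hexagon}
Let $n=2m$. The points with $y_1^m=y_3^m=-1$ and $y_1\ne y_3$ are regular points of $T_n$. On this set, each $\chi_\lambda$ with $\lambda\in P_k$ is a sum of terms $z^j\chi_\mu$ with $\mu$ of level at most $m-2$.
\end{LEMMA}

\begin{proof}
The first claim is clear. For rational functions $f,g$ put
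\[
f\wedge g=\frac{f(y_1)g(y_3)-g(y_1)f(y_3)}{y_1-y_3}.
\]
Let $v_p$ be the function $y\mapsto y^p/(y-1)$. For $p_0<p_1<p_2$ put
\[
\Theta(p_0,p_1,p_2)=v_{p_2}\wedge v_{p_1}+v_{p_1}\wedge v_{p_0}+v_{p_0}\wedge v_{p_2}.
\]
By Weyl's formula this is a power of $z$ times $\chi_\mu$, where $\mu+\rho$ has Dynkin labels $(p_2-p_1,p_1-p_0)$. The level of $\mu$ is $p_2-p_0-2$.

On our set $v_{p+m}=-v_p$, so $\Theta(p_0,p_1,p_2)=\Theta(p_1,p_2,p_0+2m)$. A weight in $P_k$ thus corresponds to three points on a circle of length $2m$. If one of the three arcs has length at least $m$, this cyclic symmetry proves the claim. Otherwise the points are $0,q,p+m$ with $0<p<q<m$. Expanding both sides gives
\[
\Theta(0,q,p+m)=\Theta(0,p,q)+\Theta(p,q,m)+\Theta(q,m,p+m),
\]
and each term on the right has $p_2-p_0<m$.
\end{proof}

\begin{PROP}\label{prop:exist}
The graphs of Definition~\ref{def:new} are indecomposable NIM-reps. If $n>8$, the highest root is not an exponent of any of them.
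\end{PROP}

\begin{proof}
The graphs are connected. Let $\Gamma_t$ be generated by $w_0$ and the translations $m\alpha_1$ and $(0,2t)$, with $\e=-1,-1,+1$ respectively. Let $M_t$ be spanned by symbols $F(a)$ subject to $F(\gamma a)=\e(\gamma)F(a)$, with the action \eqref{eq:linear} and the form \eqref{eq:gram}. Its eigenvalues are given by points as in Lemma~\ref{lem:hexagon}, so it is an $\Rk$-module. It has a basis given by the classes of the $F(i,j)$ with $0<i<m$.

The element $z$ permutes this basis. A character $\chi_\mu$ of level at most $m-2$ is a sum of characters of $U(2)$ of dimension less than $m$. These act on the coordinate $i$ by the fusion rules of $\fsl_2$ at height $m$, and shift $j$. So Lemma~\ref{lem:hexagon} shows that every $\chi_\lambda$, $\lambda\in P_k$, acts on $M_t$ by a non-negative matrix. If $3m/t$ is odd, the basis is orthonormal and $M_t$ is $\B_t$.

Let $3m/t$ be even. Identify $F(m/2,j)$ with the sum of the two vertices over $(m/2,j)$, and let $\delta_j$ be their difference. Rationally, the span of the vertices of $\B_t$ is the orthogonal sum of $M_t$ and the span of the $\delta_j$. The matrix $N$ preserves both summands. It acts on the $\delta_j$ by a signed cycle $S$ with $(-S)^t=-1$. So $N$ is normal, and $R$ acts by integer matrices.

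Put $Y=-S^{-3}$. Then $Y^t=-1$ and $Y^m=1$. An eigenvalue $\zeta$ of $S$ corresponds to the element of $SU(3)$ with eigenvalues $(\zeta,\zeta\eta,-\zeta\eta)$, where $\eta^2=-\zeta^{-3}$ is the matching eigenvalue of $Y$. As $\eta^n=1$ and $\eta^2\ne1$, this is a regular point of $T_n$. So we have an $\Rk$-module.

By Weyl's formula, a Schur polynomial evaluated at $(1,\eta,-\eta)$ is zero or, up to sign, a sum of consecutive powers of $\eta^2$. So $\chi_\lambda$ acts on the $\delta_j$ by zero, or by $\pm S^b$ times a sum of consecutive powers of $Y$. Every cycle of the signed permutation $Y$ has sign $-1$, since $1$ is not an eigenvalue. Hence this matrix has entries in $\{0,\pm1\}$.

An entry of $N_\lambda$ between two boundary vertices is half the sum or difference of such an entry and a non-negative entry from $M_t$. It is an integer and is at least $-\frac12$, so it is non-negative. The other entries are non-negative by the result for $M_t$ and transposition.

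The graph $\Tc_1$ is obtained from the integer spin part of the fusion ring of $\fsl_2$ at height $n$ by identifying the spins $s$ and $m-1-s$. Here $R$ acts by restriction to $SO(3)$. The eigenvalues are given by the points $(y,1)$ with $y^m=-1$, which satisfy the conditions of Lemma~\ref{lem:hexagon} because $m$ is even. A character of level at most $m-2$ contains only spins at most $m-2$, and so acts non-negatively. The lemma shows that $\Tc_1$ is a NIM-rep, and hence so is $\Tc_3$.

For the highest root $\theta$, the ratios of the eigenvalues of $x_\theta=2\rho/n$ are $\exp(\pm4\pi\ii/n)$ and $\exp(\pm8\pi\ii/n)$. Each has $m$th power $1$, and none equals $-1$ if $n>8$. So $x_\theta$ is not conjugate to any of the points above.
\end{proof}

\begin{THM}\label{thm:su3}
For large $k$, the indecomposable NIM-reps of $\fsl_3$ are $\A,\D,\A^*,\D^*$, the graphs $\B_t$ for $t\mid 3n/2$ when $n$ is even, and $\Tc_1,\Tc_3$ when $4\mid n$.
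\end{THM}

\begin{proof}
We must show that an indecomposable NIM-rep is in this list. As $w_0\in W'$, either $W'=W$ or $W'=\{1,w_0\}$.

Suppose that $W'=W$. By Proposition~\ref{prop:full} we obtain $\A$ unless $\Lambda=nP$. In that case the only non-free orbit with $F\ne0$ is that of the centre $a=n\rho/3$ of the alcove, which lies in $P$ when $3\mid n$. The vector $F(a)$ has square length $3$. Its coordinates are non-negative, because it occurs together with free orbits in $NF(a-\varepsilon_1)$. So it is a sum of three vertices. There are no arrows among these, since $\ip{NF(a)}{F(a)}=0$. All the other arrows are determined by \eqref{eq:linear}, and the graph is $\D$.

Suppose from now on that $W'=\{1,w_0\}$. Then $\psi$ is proportional to $\sin(2\pi(i-c)/n)$ for some $c$. Let $(0,2t)$, with $t>0$, generate the translations in $\Lambda$ which preserve $i$. The character $\e$ is trivial on these. An element of $\Gamma\setminus\Lambda$ has the form
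\[
(i,j)\mapsto(2b-i,\,j+g),\qquad 2b\in\Z,\quad g\equiv2b\bmod2.
\]
We call $b$ its \emph{axis} and $g$ its \emph{glide}. Squaring shows that $t\mid g$, and the axis determines the glide modulo $2t$. By Theorem~\ref{thm:main}(ii), every $b\in c+\frac n2\Z$ is an axis, with $\e=-1$. We call these axes \emph{odd}. Either there are no other axes, or every $b\in c+\frac n4+\frac n2\Z$ is an axis with $\e=1$. In the second case $n$ is even. We make three observations.

\begin{enumerate}[(a)]
\item \emph{An integral odd axis has glide $0$ modulo $2t$.} The function $\psi$ vanishes on it, so its lattice points are not free.
\item \emph{If an odd axis $b$ is not integral, then $t\in\{1,3\}$.} The glide is odd, so $t$ is odd and $g\equiv t$ modulo $2t$. Then
\[
NF(b+\tfrac12,j)=F(b+\tfrac32,j+1)+F(b+\tfrac12,j-2)-F(b+\tfrac12,j+1+t).
\]
All four points are free, and $\psi$ has the same sign at them. So the last two terms cancel, and $2t$ divides $t+3$.
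\item \emph{It is impossible that all odd axes are non-integral and all other axes are integral.} In that case $(-1)^i$ would lie in $\F$, and its frequency $(-1,1)$ is singular.
\end{enumerate}
When $t$ is odd, the glides are determined modulo $2t$ by their parity.

\emph{Case 1: all axes are odd.} By (c) some axis is integral, and we translate it to $0$. If $n$ is odd then $t\mid3$ by (b). If $n$ is even, (a) shows that $\Lambda$ is generated by $(0,2t)$ and $(n,0)$, and $\e$ is trivial on it. As $n\alpha_1\in\Lambda$, we have $2t\mid3n$. For a primitive $2t$th root of unity $u$, the point $(u^3,u)$ therefore lies in $X$. It is singular, so it is fixed by $w_0$. Thus $u^6=1$, and again $t\mid3$. In both cases $F$ vanishes at the non-free points, and the graph is $\A^*$ or $\D^*$ according as $t=1$ or $t=3$.

\emph{Case 2: there are other axes, and the odd axes are not integral.} Put $n=2m$. By (b) we have $t\mid3$, and by (c) $m$ is even. So no axis is integral and $\Gamma$ acts freely. The graph is $\Tc_t$.

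\emph{Case 3: there are other axes, and the odd axes are integral.} Put $n=2m$ and translate so that $c=0$. By (a), $w_0\in\Gamma$. The lattice $\Lambda$ is generated by $(0,2t)$ and some $(m,g)$, where $t\mid g$ and $\e(m,g)=-1$. Since $n\alpha_1=(2m,6m)\in\Lambda$, we have $t\mid3m$.

Suppose that $g\equiv3m+t$ modulo $2t$. Then $t$ is even, because $g\equiv m$ modulo $2$. But for a primitive $2t$th root of unity $u$, the singular point $(u^{-3},u)$ lies in $X$. As in Case 1 this forces $t\mid3$, a contradiction. So $g\equiv3m$ and $\Gamma=\Gamma_t$. If $3m/t$ is odd, $F$ vanishes at the non-free points and the graph is $\B_t$.

If $3m/t$ is even, the non-free orbits with $F\ne0$ are those of the points $(m/2,j)$. Each $F(m/2,j)$ has square length $2$, and occurs together with free orbits in $NF(m/2-1,j-1)$. So it is a sum of two vertices, and these $t$ pairs are disjoint. By \eqref{eq:linear} and non-negativity, the arrows among these vertices go from the pair over $j$ to the pair over $j-2$, and form a bijection between the two. So we have a double cover of the boundary cycle. The matrix $N$ acts on the differences by a signed cycle $S$, and the cover is determined by the sign $(-S)^t=\pm1$. If this sign were $+1$, then $N$ would have the eigenvalue $-1$. That belongs to the singular element of $SU(3)$ with eigenvalues $(1,-1,-1)$. So the sign is $-1$ and the graph is $\B_t$.
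\end{proof}

\begin{COR}
For large $k$, the NIM-reps of $\fsl_3$ matching a modular invariant are exactly $\A,\D,\A^*$ and $\D^*$.
\end{COR}

\begin{proof}
By Gannon's classification \cite{Gan94}, the modular invariants for $k>21$ are the diagonal invariant, the simple current invariant and their products with charge conjugation. They are matched by the four graphs \cite{BPPZ}. Each of them has $Z_{00}=1$ and $Z_{\theta\theta}\ne0$, so a matching NIM-rep is indecomposable and has $\theta$ as an exponent. Now apply Theorem~\ref{thm:su3} and Proposition~\ref{prop:exist}.
\end{proof}

\appendix

\section{Lemmas on Integral Lattices}

Throughout this appendix $E$ is an abelian group with a positive semidefinite integer-valued symmetric form, and $H$ is the associated real Hilbert space. As in Section~\ref{sec:develop}, $\overline E_c$ is the weak closure in $H$ of $\{u\in E:\|u\|\le c\}$, and $\overline E=\bigcup_c\overline E_c$. Densities in $\Z^r$ are taken along cubes centred at the origin.

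\begin{LEMMA}\label{lem:weak}
We have $\overline E_c\pm\overline E_{c'}\subset\overline E_{c+c'}$, and inner products on $\overline E$ are integers. Given $f\in\overline E_c$ and finitely many $h_i\in\overline E$, there is a $u\in E$ with $\|u\|\le c$ and $\ip{u}{h_i}=\ip{f}{h_i}$ for all $i$.

Let $\Z^r$ act on $E$ by isometries $T_a$, and let $p$ be the orthogonal projection onto the closed span of the finite-dimensional invariant subspaces of $H$. Then:
\begin{enumerate}[\upshape(i)]
\item $p$ lies in the weak operator closure of the $T_a$, and $p\overline E_c\subset\overline E_c$;
\item every vector in $p\overline E$ has a finite orbit;
\item if $h,h'\in\overline E$ and $ph=0$, then $\ip{T_ah}{h'}=0$ for all $a$ outside a set of density zero.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Addition is weakly continuous. The inner product is weakly continuous in each variable, and $\Z$ is closed and discrete. This proves the first paragraph.

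By the Jacobs--de Leeuw--Glicksberg theorem \cite[Chapter 16]{EFHN}, $p$ lies in the weak operator closure of the $T_a$, and vectors in its image have precompact orbits. The set $\overline E_c$ is weakly closed and invariant, which gives (i). Distinct points of $\overline E$ are at distance at least $1$, so a precompact orbit in $\overline E$ is finite. This gives (ii).

If $ph=0$, the spectral measure of $h$ has no atoms. By Wiener's lemma the mean of $\ip{T_ah}{h'}^2$ over $\Z^r$ is zero. These numbers are non-negative integers, and (iii) follows.
\end{proof}

\begin{LEMMA}\label{lem:sunflower}
Let $u_1,\dots,u_M\in E$ satisfy $\|u_i\|^2\le\kappa$ and $\ip{u_i}{u_j}=1$ for $i\ne j$. Put $f=\frac1M\sum u_i$. Let $u\in E$ satisfy $\|u\|^2\le\kappa$, and let $g$ be an isometric automorphism of $E$. Then $\ip fu$ and $\ip{gf}{f}$ are both within $32\kappa^3/M$ of integers.
\end{LEMMA}

\begin{proof}
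Take a maximal family of disjoint pairs $\{i,j\}$ with $\ip{u_i}{u}\ne\ip{u_j}{u}$. The differences $u_i-u_j$ are orthogonal and have square length at most $2\kappa$. Each has inner product at least $1$ with $u$ in absolute value. By Bessel's inequality there are at most $2\kappa^2$ pairs. So all but $4\kappa^2$ of the integers $\ip{u_i}{u}$ are equal. They are bounded by $\kappa$, so their average is within $8\kappa^3/M$ of the common value.

It follows that each row and each column of the matrix $(\ip{gu_i}{u_j})$ is constant apart from at most $4\kappa^2$ entries. Changing one index at a time, we see that two independent random entries differ with probability at most $16\kappa^2/M$. So some integer is the value of all but this fraction of the entries. Their average $\ip{gf}{f}$ is within $32\kappa^3/M$ of it.
\end{proof}

\end{document}
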